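\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Lam}{\mathcal{W}}

\title{Exact Welfare Guarantees for Price Competition with Fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When sellers with limited supplies take turns best responding in price, prices usually cycle. Babaioff, Paes Leme and Sivan proved that welfare nevertheless stays within a factor $1+\log\frac{n}{n-N+1}$ of optimal after $s\cdot v(1)/\epsilon$ rounds. Here $s$ sellers hold $n$ identical units, the largest holds $N$, the buyer's valuation $v$ has decreasing marginals, and $\epsilon$ is the monetary unit.

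We determine this Eventual Welfare Guarantee exactly, in every game. The lowest welfare that recurs is given by an explicit formula, and depends neither on the initial prices nor on the order of moves. For every vector of supplies, the worst ratio over valuations is
\[
1+\max_{1\le k\le N}\frac{k\,(H_N-H_k)}{n-N+k},
\]
where $H_k$ is the $k$-th harmonic number. We also determine the number of rounds needed, up to an absolute constant, for every vector of supplies. It can be logarithmic rather than linear in $s$.

Finally, we examine the hypotheses. When supplies are equal, the same ratio holds even if sellers are uncertain about the demand. In general it does not, and uncertainty can cause zero welfare at arbitrarily late times. Neither decreasing marginals nor the sellers' preference for uniform prices can be dropped.
\end{abstract}

\section{Introduction}

Sellers with limited capacity have two ways to make money. They can undercut their rivals and sell a lot, or they can let their rivals sell out and charge a high price for the demand that remains. Edgeworth \cite{Edg} observed that switching between the two can keep prices moving forever. The efficiency of such a market has to be judged along its trajectory.

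Babaioff, Paes Leme and Sivan \cite{BPS} proposed a way to do this. In their model, $s$ sellers hold $n_1,\dots,n_s$ units of one good and face a buyer whose valuation $v$ has decreasing marginals. The sellers best respond one at a time, in arbitrary order, using prices that are multiples of $\epsilon$. The \emph{Eventual Welfare Guarantee} (EWG) is the smallest factor by which welfare approximates the optimum at \emph{every} step after an initial period. Write $n=\sum_i n_i$ and $N=\max_i n_i$. The main theorem of \cite{BPS} bounds the EWG by $1+\log\frac{n}{n-N+1}$, and the initial period by $s\cdot v(1)/\epsilon$ rounds.\footnote{Logarithms are natural.} The accompanying lower bound is about $\frac15\log\frac{n}{n-N}$, and it says nothing unless one seller holds more than $99\%$ of the supply. We know of no later improvement of these bounds.

\paragraph{Our results and techniques for full information}
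We compute the EWG of every game (Theorem~\ref{thm:main}). The key fact is that each game has a single \emph{pivotal seller}. After the first round he is the only one who ever chooses to be the last seller the buyer considers, and he does so infinitely often. At those moments the number of units sold is an explicit quantity $q^*$, and eventually it is never smaller. The EWG is therefore exactly $v(n)/v(q^*)$.

For every vector of supplies, the supremum of this ratio over valuations is
\begin{equation}\label{eq:alpha}
\alpha(n,N)=1+\max_{1\le k\le N}\frac{k\,(H_N-H_k)}{n-N+k},\qquad H_k=\sum_{j=1}^k\frac1j
\end{equation}
(Theorems~\ref{thm:main} and~\ref{thm:lower}). If no seller holds more than a fraction $c$ of the supply, the best possible bound is $1+\Lam\big(\frac{c}{e(1-c)}\big)$, where the Lambert function $\Lam$ is the inverse of $w\mapsto we^w$ on $[0,\infty)$. It compares with the earlier bound as follows.
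\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|ccc}
 & $c\to0$ & $c=1/2$ & $c\to1$\\ \hline
Bound of \cite{BPS} & $1+c+O(c^2)$ & $1.693\ldots$ & $\log\frac1{1-c}+1$\\
Exact value & $1+c/e+O(c^2)$ & $1.278\ldots$ & $\log\frac1{1-c}-\log\log\frac1{1-c}+o(1)$
\end{tabular}
\end{center}

We also find how long the initial period lasts. For every vector of supplies, the worst-case number of rounds is $\Theta(\sigma\cdot v(1)/\epsilon)$ as $v(1)/\epsilon$ grows, with absolute constants, where
\begin{equation}\label{eq:sigma}
\sigma=\sum_{i=1}^s\frac{n_i}{N}\Big(1+\log\frac N{n_i}\Big)
\end{equation}
(Theorems~\ref{thm:main} and~\ref{thm:rounds}). One can read $\sigma$ as an effective number of sellers. It lies between $1$ and $s$, and equals $s$ only when the supplies are equal. If one seller holds half of the market and the others hold one unit each, then $\sigma=2+\log(s-1)$. The upper bound rests on two observations: a high price leaves many units unsold, and a large unsold supply drives the highest price down quickly.

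\paragraph{Our results under weaker assumptions}
For sellers who are uncertain about the valuation, \cite{BPS} proves the ratio $\frac{n}{n-N+1}$. We show that with equal supplies uncertainty costs nothing in the long run, so the ratio is again $\alpha(n,N)$ (Theorem~\ref{thm:equal}). With unequal supplies, the resulting bound $\frac1{1-c}$ of \cite{BPS} is optimal for every $c$. That paper also asks for a convergence guarantee under uncertainty closer to the one for full information. We show that low welfare cannot be confined to any initial period that depends only on the game (Theorem~\ref{thm:unequal}).

The remaining hypotheses are needed as well. For fractionally subadditive valuations the EWG can be linear in $n$, even if no seller holds more than three units (Theorem~\ref{thm:xos}). If sellers may break ties by withdrawing unsold units, it is unbounded even for two equal sellers (Proposition~\ref{prop:withdraw}).

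\paragraph{Relation to other equilibrium concepts}
Two quantities in our analysis are classical: the revenue a seller can secure from the residual demand, and the lowest price at which his whole supply would earn as much. They govern the mixed equilibria of capacity-constrained price competition, in which the largest firm has a special role; see Kreps and Scheinkman \cite{KS} and De Francesco and Salvadori \cite{DS}. Bos, Marini and Saulle \cite{BMS} study sellers who make myopic improvements, and obtain a stable interval of prices that contains the support of the mixed equilibrium. Our pivotal seller is the counterpart of the largest firm in that literature. Our statements concern each step of each best-response sequence, on any price grid and with no regularity assumption on the demand curve.

\paragraph{Related work}
The closest work is \cite{BPS}. Besides the model, we take from it Lemma~\ref{lem:response}, the idea of following the highest price, and the comparison of the unsold marginals with a harmonic sum. The model builds on Babaioff, Nisan and Paes Leme \cite{BNP}, who study mainly sellers of single items. Lev, Oren, Boutilier and Rosenschein \cite{LOBR} prove a logarithmic price of anarchy for multi-item sellers and a submodular buyer, when pure equilibria exist. Babaioff, Blumrosen and Nisan \cite{BBN} study best responses among sellers of complements. D\"utting and Kesselheim \cite{DK} give per-step welfare guarantees for best-responding bidders in combinatorial auctions. For worst-case efficiency over demand curves in quantity competition, see Tsitsiklis and Xu \cite{TX} and Condorelli and Szentes \cite{CS}.

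\section{Preliminaries}

\paragraph{Pricing game with full information}
We use the model and the tie-breaking rules of \cite{BPS}. There are $s\ge2$ sellers, and seller $i$ holds $n_i\ge1$ units. The buyer values $k$ units at $v(k)=m_1+\dots+m_k$, where $m_1\ge\dots\ge m_n\ge0$. Each seller prices each of his units and wants to maximize his revenue. The buyer sorts the units by increasing price, putting sellers of smaller index first in a tie. She buys the $k$-th unit exactly when its price is at most $m_k$. The words \emph{ahead}, \emph{behind}, \emph{first} and \emph{last} refer to this order. If she buys $q$ units, the welfare is $v(q)$. The optimal welfare is $v(n)$.

\paragraph{Discretization}
Marginals and prices are nonnegative multiples of $\epsilon$. Except where $\epsilon$ appears explicitly, we rescale so that $\epsilon=1$. We write $M=v(1)/\epsilon$, and assume $M\ge1$ when stating ratios and numbers of rounds.

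\paragraph{Notation}
The \emph{excess supply} at price $p$ is $E(p)=|\{k: m_k<p\}|$, a nondecreasing function of $p$. The buyer's rule gives two facts.
\begin{enumerate}
\item[(F1)] If no price exceeds $p$, then at least $n-E(p)$ units are sold.
\item[(F2)] If seller $i$ prices all his units at $p$, and $B$ units of his rivals are behind them, then he sells $\min\{n_i,\max\{0,\,n_i+B-E(p)\}\}$ units. In particular, he sells out if $B\ge E(p)$.
\end{enumerate}

\paragraph{Eventual Welfare Guarantee}
A \emph{best-response sequence} starts from arbitrary prices. At each step one seller moves to prices that maximize his revenue, the buyer makes her purchase, and supplies are restored. Among optimal choices, a seller prefers a uniform price, and then prefers to sell more units. We call his choice his \emph{response}. The sequence is \emph{fair} if each seller moves infinitely often. It is cut into consecutive \emph{rounds}, each of which ends as soon as all sellers have moved in it. The EWG of a game is the least $\alpha$ for which there is an $\ell$ such that, in every fair sequence, the welfare is at least $v(n)/\alpha$ from the end of round $\ell$ on.

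\paragraph{Pricing game with uncertain demand}
Here the buyer has a fixed valuation $v^*$. Each seller has his own prior, supported on finitely many valuations with decreasing marginals, one of which is $v^*$. After each step, all sellers condition their beliefs on the observed purchase. The mover maximizes his expected revenue. We keep the tie-breaking rule above, with sales measured in expectation. In this game we allow the initial period in the definition of the EWG to depend on the sequence. Theorem~\ref{thm:unequal} shows that this is necessary.

\section{Full Information Game}\label{sec:full}

We first define the pivotal seller. We then prove the main theorem, and finish with matching lower bounds for the ratio and for the number of rounds.

\subsection{The pivotal seller}

A seller who is behind all his rivals can earn at most
\[
R_i=\max_{1\le k\le n_i}k\cdot m_{n-n_i+k}.
\]
Let $\mu_i$ be the largest maximizing $k$, and put
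\[
q_i=n-n_i+\mu_i,\qquad P_i=m_{q_i},\qquad \theta_i=\epsilon\Big\lceil \frac{R_i}{\epsilon\, n_i}\Big\rceil .
\]
Thus $\theta_i$ is the lowest price at which selling out earns at least $R_i$. Since $R_i=\mu_iP_i$, we have $\theta_i\le P_i$.

The \emph{pivotal seller} $i^*$ is the one with the largest $\theta_i$, with ties going to the largest index. We write $q^*$, $P$ and $\theta$ for $q_{i^*}$, $P_{i^*}$ and $\theta_{i^*}$.

The ratio $R_i/n_i=\max_{0\le j<n_i}(1-j/n_i)\,m_{n-j}$ is nondecreasing in $n_i$. Hence only rounding can prevent the pivotal seller from being a largest seller. Rounding can change the outcome, however.

\begin{example}
Let $n_1=3$ and $n_2=2$, with marginals $3,3,3,1,0$. Then $(R_1,q_1)=(3,3)$ and $(R_2,q_2)=(1,4)$. If $\epsilon=1$, seller $2$ is pivotal and $q^*=4$. If $\epsilon=1/2$, seller $1$ is pivotal and $q^*=3$.
\end{example}

\subsection{Determining the Eventual Welfare Guarantee}

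Recall $\alpha(n,N)$ and $\sigma$ from \eqref{eq:alpha} and \eqref{eq:sigma}.

\begin{theorem}\label{thm:main}
In every fair best-response sequence of the full information game, the welfare is at least $v(q^*)$ at all steps after at most
\[
\min\{s,\,1+2\sigma\}\cdot v(1)/\epsilon
\]
rounds, and it equals $v(q^*)$ infinitely often. The EWG of the game is therefore exactly $v(n)/v(q^*)$. Moreover, $v(n)/v(q^*)\le\alpha(n,N)$.
\end{theorem}

The ratio is strictly smaller than that of \cite{BPS} whenever $N\ge2$, because $\frac{k}{(n-N+k)j}<\frac1{n-N+j}$ for $j>k$. The number of rounds is never larger.

We prove the theorem through a series of lemmas. Call a move a \emph{reset} if it leaves no rival unit behind the mover's units. This includes a move in which the last seller keeps his price. The first lemma is from \cite{BPS}, and we include a proof for completeness.

\begin{lemma}\label{lem:response}
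The response of seller $i$ is a uniquely determined uniform price, at which he sells at least one unit and earns at least $R_i$. If the move is a reset, then his price is $P_i$, he sells $\mu_i$ units, and $q_i$ units are sold in total.
\end{lemma}

\begin{proof}
Suppose some prices sell $k\ge1$ of his units, the dearest at $h$. Pricing all his units at $h$ changes neither the price nor the position of his $k$-th unit, so he still sells at least $k$ units. Hence some uniform price is optimal. The price $0$ sells all his units, so the tie-breaking rule never selects a price that sells nothing. The rule fixes his revenue and his sales, and therefore his price.

Whatever his rivals do, the price $P_i$ sells at least $\mu_i$ units and earns at least $R_i$. If a reset sells $k$ units at price $p$, then $kp\le k\,m_{n-n_i+k}\le R_i$. Equality must hold throughout, so $k\le\mu_i$ and the price $P_i$ is also optimal. The preference for more sales gives $k=\mu_i$, and so $p=P_i$. All rival units are ahead of his, so they are sold too.
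\end{proof}

When prices are uniform, the buyer ranks sellers by the \emph{pairs} $(p_i,i)$ in lexicographic order. The next lemma is what makes an exact answer possible.

\begin{lemma}\label{lem:pivot}
Once the pivotal seller has moved, no other seller ever resets.
\end{lemma}

\begin{proof}
Each response of $i^*$ earns at least $R_{i^*}$ from at most $n_{i^*}$ units. So from his first move on, his price is at least $\theta$.

Let $j\ne i^*$ move after that. Since $(\theta_j,j)<(\theta,i^*)$, the price $\theta_j$ puts him ahead of all units of $i^*$. Also $\theta_j\le\theta\le P$, so
\[
E(\theta_j)\le E(P)\le n-q^*<n_{i^*}.
\]
By (F2), the price $\theta_j$ sells $n_j\ge\mu_j$ units, and it earns $n_j\theta_j\ge R_j$. A reset would sell $\mu_j$ units and earn $R_j$, so it could be chosen only if both inequalities were equalities. Its price would then be $\theta_j$. But that price leaves $i^*$ behind $j$, so the move is not a reset.
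\end{proof}

From the end of the first round on, all prices are uniform and at most $M$. The \emph{top pair} is the pair of the last seller, and the \emph{top price} is his price.

\begin{lemma}\label{lem:top}
After the first round of a fair sequence, the following hold.
\begin{enumerate}
\item[(a)] A reset makes the top price $P$ and the number of units sold $q^*$.
\item[(b)] No other move increases the top pair, and a round without a reset strictly decreases it.
\item[(c)] There are infinitely many resets.
\end{enumerate}
In particular, for any $h\ge P$, once the top price is at most $h$ it remains so.
\end{lemma}

\begin{proof}
Part (a) follows from Lemmas~\ref{lem:response} and~\ref{lem:pivot}. In a move that is not a reset, the mover's new pair is below that of some rival, and so is strictly below the previous top pair. In a round without a reset, every seller makes such a move. This proves (b). The top pair cannot decrease forever, which gives (c).
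\end{proof}

To measure how fast the top price falls, define
\[
\phi(x)=\sum_{i=1}^s\min\{1,\,n_i/x\}\qquad(x>0).
\]
This function is nonincreasing, and integrating term by term gives $\int_0^N\phi(x)\,dx=N\sigma$.

\begin{lemma}\label{lem:level}
Let $P<h\le M$. Then $E(h)\ge N(h-P)/M$. Apart from the first round, at most $\min\{s,\,1+2\phi(E(h))\}$ rounds begin with top price $h$.
\end{lemma}

\begin{proof}
The first claim is clear if $E(h)\ge N$. Otherwise let $i$ be a largest seller. Since $m_{n-E(h)}\ge h$,
\[
h\,(N-E(h))\le R_i\le N\theta_i\le N\theta\le NP.
\]
Hence $E(h)\ge N(h-P)/h\ge N(h-P)/M$.

Now suppose that $k$ rounds, other than the first, begin with top price $h$. Let $b_1,\dots,b_k$ be the last sellers at their beginnings. By Lemma~\ref{lem:top}, these rounds are consecutive, the first $k-1$ contain no reset, and $b_1>\dots>b_k$. Thus $k\le s$.

Fix $j<k$, and consider the final move of $b_{j+1}$ in the $j$-th of these rounds. He posts the price $h$, and every rival has a pair at most $(h,b_j)$. So the rivals behind him have indices in $\{b_{j+1}+1,\dots,b_j\}$. He sells at least one unit, so (F2) gives $\sum_{i=b_{j+1}}^{b_j}n_i>E(h)$. It follows that
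\[
\sum_{i=b_{j+1}}^{b_j}\min\{1,\,n_i/E(h)\}\ge1 .
\]
Each seller appears in at most two of these $k-1$ sums. Adding them gives $k-1\le2\phi(E(h))$.
\end{proof}

\begin{lemma}\label{lem:welfare}
$v(n)\le\alpha(n,N)\,v(q^*)$.
\end{lemma}

\begin{proof}
Write $i=i^*$ and $\mu=\mu_i$. For $\mu<j\le n_i$ we have $m_{n-n_i+j}\le R_i/j=\mu P/j$. Therefore
\[
v(n)-v(q^*)\le\mu P\,(H_{n_i}-H_\mu)\le\mu P\,(H_N-H_\mu).
\]
On the other hand, $v(q^*)\ge q^*P\ge(n-N+\mu)P$. Combining the two gives $v(n)-v(q^*)\le(\alpha(n,N)-1)\,v(q^*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bar P=\max\{P,1\}$. If the top price is at most $\bar P$, then by (F1) the welfare is at least $v(q^*)$. (When $P=0$, this holds because all units of positive marginal value are sold.) By Lemma~\ref{lem:top}, this state persists once it is reached. By Lemma~\ref{lem:level}, it is reached within
\[
1+\sum_{h=\bar P+1}^{M}\min\{s,\,1+2\phi(E(h))\}
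\]
rounds. The sum has at most $M-1$ terms, so this number is at most $sM$. It is also at most $(1+2\sigma)M$, because
\[
\sum_{h=\bar P+1}^{M}\phi(E(h))\le\sum_{j=1}^M\phi(Nj/M)\le\frac MN\int_0^N\phi(x)\,dx=\sigma M .
\]
By Lemma~\ref{lem:top}(a) and (c), the welfare equals $v(q^*)$ infinitely often. Lemma~\ref{lem:welfare} completes the proof.
\end{proof}

The first corollary expresses the guarantee in terms of market share.

\begin{corollary}\label{cor:share}
If $N\le cn$ with $0<c<1$, then the EWG is at most $1+w$, where $w=\Lam\big(\frac{c}{e(1-c)}\big)$. Moreover, $\alpha(n,\lfloor cn\rfloor)\to1+w$ as $n\to\infty$.
\end{corollary}

\begin{proof}
Let $r=n-N$, so that $N/r\le c/(1-c)=we^{1+w}$. Using $\log x\le x-1$,
\[
k(H_N-H_k)\le k\log\frac Nk\le k(1+w)+k\log\frac{rw}k\le w(r+k).
\]
If $N=\lfloor cn\rfloor$ and $k=\lceil rw\rceil$, each inequality is an equality up to $o(n)$.
\end{proof}

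The second shows that an arbitrarily small concession in welfare removes all dependence of the number of rounds on the supplies.

\begin{corollary}
For every $\delta>0$, the welfare is at least $\min\{v(q^*),\,(1-\delta)v(n)\}$ at all steps after at most $(1+2/\delta)\,v(1)/\epsilon$ rounds.
\end{corollary}

\begin{proof}
By (F1) and decreasing marginals, a top price $h$ with $E(h)\le\delta n$ gives welfare at least $(1-\delta)v(n)$. So in the proof of Theorem~\ref{thm:main} we need only count the prices $h>\bar P$ with $E(h)>\delta n$. For these, $\phi(E(h))\le n/E(h)<1/\delta$.
\end{proof}

\subsection{Lower bound on the Eventual Welfare Guarantee}

\begin{theorem}\label{thm:lower}
For every $s\ge2$ and all supplies $n_1,\dots,n_s$, the supremum of the EWG over valuations with decreasing marginals is $\alpha(n,N)$. In particular, Corollary~\ref{cor:share} is optimal for every $c$.
\end{theorem}

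\begin{proof}
If $N=1$, then $\alpha(n,N)=1$ and there is nothing to prove. Otherwise let $k<N$ attain the maximum in \eqref{eq:alpha}, and let $r=n-N$. Take a multiple $L$ of $N!$ with $L(1/k-1/N)\ge k$. Let the first $r+k$ marginals equal $L/k+1$, and let $m_{r+j}=L/j$ for $k<j\le N$.

A largest seller has $R_i=L+k$ and $\mu_i=k$, so $\theta_i>L/N$. A seller with $n_i=N-g$ units, where $g\ge1$, has $R_i=\max_{g<j\le N}(j-g)\,m_{r+j}$. A term with $j>k$ equals $L-gL/j$, and a term with $j\le k$ is at most $L+k-gL/k$. Both are at most $L-gL/N=n_iL/N$. As $L/N$ is an integer, this seller has $\theta_i\le L/N$.

The pivotal seller is thus a largest seller, and $q^*=r+k$. By Theorem~\ref{thm:main} the EWG equals
\[
1+\frac{L\,(H_N-H_k)}{(r+k)(L/k+1)},
\]
which tends to $\alpha(n,N)$ as $L\to\infty$.
\end{proof}

\subsection{Lower bound on the number of rounds}

Theorem~\ref{thm:main} uses at most $3\sigma M$ rounds. This has the right order for every vector of supplies.

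\begin{theorem}\label{thm:rounds}
Fix any $s\ge2$ and any supplies $n_1,\dots,n_s$. There are valuations with arbitrarily large $M=v(1)/\epsilon$ for which some fair best-response sequence has welfare below $v(q^*)$ after at least $\sigma M/10-2n$ rounds.
\end{theorem}

\begin{proof}
In both cases below $q^*=n$ and $m_n>0$. It therefore suffices to give a finite sequence that ends with an unsold unit; it can then be continued fairly. All prices start at $M$.

\medskip\noindent\emph{Case 1: $\sigma\le10$.}
Let the marginals be $M,1,\dots,1$, and let the sellers move in the order $s,\dots,1$ in every round. A price of at most $1$ earns at most $N$. A higher price sells one unit if the mover is first, and nothing otherwise. In a round that begins with all prices at $h>N+1$, the highest price that makes the mover first is $h-1$, so every seller moves to $h-1$. After $M-N-1$ rounds only one unit is sold, and $M-N-1\ge\sigma M/10-2n$.

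\medskip\noindent\emph{Case 2: $\sigma>10$.}
Let $g=\min\{N,n-N\}$, let $d\ge3$ be an integer, and set
\[
m_{n-j}=(N+\min\{j,g\})\,d\qquad(0\le j<n).
\]
Then $M=(N+g)d\le2Nd$. For $1\le j\le g$, we have $E(h)=j$ when $(N+j-1)d<h\le(N+j)d$. Since $(n_i-j)(N+j)\le n_iN$, every seller has $\mu_i=n_i$ and $P_i=Nd$.

Call a state a \emph{staircase} with top pair $(h,b)$ if sellers $1,\dots,b$ charge $h$ and the others charge $h-1$. Consider a staircase with $Nd+2\le h\le M$. All prices exceed $Nd$, so by Lemma~\ref{lem:response} no response is a reset. A seller who raised his price would become last, so nobody raises his price. In particular, a seller who sells out keeps his price. Seller $b$ must lower his price. At $h-1$ he is first and has $n-n_b\ge g\ge E(h-1)$ units behind him, so he sells out. His response is therefore $h-1$, and the result is again a staircase.

Given a staircase with top price $h\ge Nd+3$, schedule a round as follows. Let $U$ be the shortest final segment of the order of sellers that holds at least $E(h)$ units. The sellers outside $U$ sell out, by (F2). Let them move first, which changes nothing. Then let the sellers of $U$ move, starting from the last one. Each is last when he moves, and lowers his price by $1$. A round lowers the top price by at most $1$. We repeat until a round ends with top price $Nd+2$, at which point some unit is still unsold.

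To count the rounds, give a move of seller $i$ from $p$ to $p-1$ the weight $\min\{1,n_i/E(p+1)\}$. In a round that begins with top price $h$, all such moves have $p+1\ge h$. The sellers of $U$ other than its final mover hold fewer than $E(h)$ units together. So each round has weight less than $2$. Every seller moves down from every price between $Nd+3$ and $M$, so the total weight is at least
\[
\sum_{h=Nd+4}^M\phi(E(h))\ge d\sum_{j=1}^g\phi(j)-3s .
\]
Now $\phi$ is constant on $(0,1]$. If $g<x\le N$, then $g=n-N$ and $\phi(x)\le1+g/x\le2$. Hence
\[
N\sigma=\int_0^N\phi(x)\,dx\le2\sum_{j=1}^g\phi(j)+2N .
\]
The number of rounds is therefore at least
\[
\frac{dN(\sigma-2)}4-\frac{3s}2\ \ge\ \frac{(\sigma-2)M}8-2n\ \ge\ \frac{\sigma M}{10}-2n.\qedhere
\]
\end{proof}

For equal supplies, the bound $sM$ is sharp even in its leading constant. Let the first $n-N$ marginals be $M$ and the rest be $1$. Then $P_i=1$, and $E(h)=N$ for $1<h\le M$. The schedule of Case 2 changes one price per round, and units remain unsold after $s(M-2)$ rounds.

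\section{Pricing Game with Uncertain Demand}

We now ask whether Theorem~\ref{thm:main} needs the sellers to know the valuation. With equal supplies its welfare guarantee does not, because the falling prices reveal the part of the demand curve that matters.

\begin{theorem}\label{thm:equal}
Suppose all sellers hold $N$ units, and let $q^*$ be computed from the true valuation $v^*$. In every fair best-response sequence of the game with uncertain demand, at least $q^*$ units are sold at all but finitely many steps. Hence the EWG is at most
\[
\alpha(sN,N)\le1+\Lam\Big(\frac1{e(s-1)}\Big).
\]
\end{theorem}

The bound in \cite{BPS} for this case is $1+\frac1{s-1}$. The ratio $\alpha(sN,N)$ is optimal by Theorem~\ref{thm:lower}, since a prior may be concentrated on $v^*$.

With unequal supplies, a large seller may jump over a range of prices and never learn the demand there. Both the ratio and the time bound of Theorem~\ref{thm:main} then fail.

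\begin{theorem}\label{thm:unequal}
The following hold with uncertain demand, even when the sellers share a prior.
\begin{enumerate}
\item[(a)] For every $c\in(0,1)$ and $\eta>0$, there is a game with $N\le cn$ whose EWG is at least $\frac1{1-c}-\eta$.
\item[(b)] There is a single game with three sellers such that, for every $\ell$, some fair best-response sequence has welfare zero at a step after round $\ell$.
\end{enumerate}
\end{theorem}

Part (a) matches the upper bound $\frac1{1-c}$ of \cite{BPS}. That paper bounds the \emph{number} of rounds with low welfare, notes that these need not be the first rounds, and leaves a stronger convergence guarantee as an open problem. Part (b) shows that there is no bound on \emph{when} they occur. Both theorems are proved in Appendix~\ref{app:uncertain}.

\section{Other Valuations and Tie Breaking}

We return to full information. A natural class beyond decreasing marginals is that of fractionally subadditive valuations, which are maxima of additive ones. For such a valuation the buyer sorts the units as before, and takes the longest initial segment that maximizes her value minus her payment. For decreasing marginals this is the same rule as above. In the larger class, small market shares no longer protect welfare.

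\begin{theorem}\label{thm:xos}
For every $n\ge7$ and every $\epsilon$ with $1/\epsilon$ an integer, there is a game with a fractionally subadditive valuation and $N=3$ whose EWG is at least $3(n-2)/5$.
\end{theorem}

\begin{proof}
Let $s=n-3$. Seller $1$ holds two units, seller $s$ holds three, and the others hold one each. Let $\hat v(k)=3\min\{k,n-2\}$, and let $v(k)=\max\{5,\hat v(k)\}$ for $k\ge1$. This is a maximum of additive valuations, and its marginals are $5,1,3,\dots,3,0,0$. We use three observations.
\begin{enumerate}
\item[(i)] A unit that is not first is never sold at a price above $3$.
\item[(ii)] If all but two units cost at least $3$, the buyer takes more than one unit only if both of those two cost at most $1$.
\item[(iii)] If two units cost at most $1$, the buyer behaves as if her valuation were $\hat v$.
\end{enumerate}
The first two follow from the list of marginals. For (iii), note that $v$ and $\hat v$ differ only at one unit, and under both she weakly prefers two units to one. Under $\hat v$ we have $E(p)=2$ for $0<p\le3$. Also $R_s=3$ and $\mu_s=1$, while $R_i=0$ for $i<s$.

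Start with all prices at $3$. One unit is sold, and the welfare is $5$ against an optimum of $3(n-2)$. We give a sequence of responses, involving every seller, that returns to this state.

First let sellers $3$ and $2$ alternate. By (ii), the mover sells only if he is first. So seller $3$ undercuts seller $2$ by $\epsilon$, and seller $2$ matches him. Stop when both charge $1$. Now (iii) applies, whatever the others charge.

Next let sellers $s,s-1,\dots,4,1$ move cyclically until they all charge $1$. Each mover is last, at some price $h\ge1+\epsilon$. At $h-\epsilon$ he has the rest of this group behind him, which is at least two units. So he sells out and earns at least $n_i\ge R_i$. He prefers this to staying last, which earns at most $R_i$ and sells fewer units. His response is thus $h-\epsilon$.

All prices are now $1$. Seller $s$ earns less than $3$ at any lower price, so he resets to $3$. Sellers $2,\dots,s-1$ then move to $3$ in turn. They sell at that price, because seller $1$ keeps (iii) in force and seller $s$ is behind them. Finally seller $1$ moves. By (ii), selling both units earns him at most $2$. By (i), selling one earns at most $3$, and the uniform price $3$ achieves this. All prices are again $3$.
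\end{proof}

The preference for uniform prices is also needed.

\begin{proposition}\label{prop:withdraw}
If sellers may choose any revenue-maximizing prices, then the supremum of the EWG for two sellers with $N\ge2$ units each is at least $(1+H_N)/2$, even with decreasing marginals.
\end{proposition}

\begin{proof}
Let $L$ be a multiple of $N!$. Set $m_1=m_2=L+1$ and $m_{j+1}=L/j$ for $2\le j\le N$, and let the remaining marginals be zero. Seller $2$ is pivotal, with $\mu_2=1$ and $P=L/N$. From any state, follow the usual responses until seller $2$ is about to reset, as Lemma~\ref{lem:top} guarantees he will. Let him instead price one unit at $L/N$ and the others above $m_1$, which earns the same revenue.

Seller $1$ now earns at most $L$ at any price up to $L/N$. Selling $j$ units at a higher price earns at most $j\,m_{j+1}$. So he sells one unit at $L+1$, and the welfare is $2(L+1)$. The optimum is $2(L+1)+L(H_N-1)$. Repeat this procedure forever, and let $L\to\infty$.
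\end{proof}

\section{Conclusion and Open Problems}

With full information and decreasing marginals, one seller determines the worst recurring welfare of every fair best-response sequence. This gives the exact EWG of each game and the exact worst case for each vector of supplies.

Two questions remain. We determine the number of rounds only up to an absolute constant, except for equal supplies, and it would be good to know the leading constant in general. Under uncertain demand, the worst-case EWG is now known for equal supplies and as a function of the bound $c$ on market shares. Its exact value for each vector of unequal supplies is open.

\appendix

\section{Proofs for the Pricing Game with Uncertain Demand}\label{app:uncertain}

We first show that the sellers eventually behave as if they all knew one pessimistic valuation. This holds for any supplies.

\begin{lemma}\label{lem:envelope}
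For every fair best-response sequence with uncertain demand, there is a valuation $u$ with decreasing marginals, each at most the corresponding marginal of $v^*$, with the following property. From some step on, the sequence is a best-response sequence of the full information game for $u$, with the same purchases.
\end{lemma}

\begin{proof}
The supports of the beliefs are finite and can only shrink, so they are eventually constant. From then on, every valuation in every support predicts each observed purchase. Let the $k$-th marginal of $u$ be the least $k$-th marginal among these valuations. At any prices, the purchase under $u$ is the smallest of their purchases. So $u$ predicts the observed purchases, and at other prices it never overestimates a seller's expected revenue or sales.

Consider a later move. Let $p$ be the mover's actual choice, and $p'$ his response under $u$. Write $\rho$ for expected revenue and $\rho_u$ for revenue under $u$. Then
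\[
\rho(p')\ge\rho_u(p')\ge\rho_u(p)=\rho(p)\ge\rho(p').
\]
Thus both choices are optimal in both games. As $p'$ is uniform, so is $p$. The preference for more sales now gives the same chain of inequalities with sales in place of revenue. So $p$ and $p'$ have the same revenue and the same positive sales under $u$, and hence $p=p'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
Let $u$ be given by Lemma~\ref{lem:envelope}, and discard the steps before that lemma applies. Put $r=n-N$. Let $E$, $R$, $\mu$, $P$, $\theta$ and $q=r+\mu$ be the quantities of Section~\ref{sec:full} for $u$; they are the same for all sellers. By Lemma~\ref{lem:top}, from some reset on, all prices are at most $P$ and at least $q$ units are sold. It suffices to prove that $q\ge q^*$.

Suppose that $q<q^*$, so that $\mu<N$. Let $m^*_k$ be the marginals of $v^*$, and let $g=m^*_{q^*}$. By the definition of $q^*$,
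\begin{equation}\label{eq:g}
(q^*-r)\,g\ge(q-r)\,m^*_q\ge R .
\end{equation}
Hence $Ng\ge R$, and so $g\ge\theta$. At a reset the top price is $P$ and the true buyer takes only $q<q^*$ units, so $g<P$.

We claim that the top price takes every value from $P$ down to $\theta$. Since $E(P)<N$, a seller who charges at most $P$ and has a rival behind him sells out. So in a move that is not a reset, the mover $i$ takes the highest price that keeps him ahead of the last rival. If the top pair is then $(h,b)$, we have $i\ne b$, and the pair of $i$ exceeds $(h-1,b)$.

Suppose that $h>\theta$, and consider the next move. At the price $h-1$ the mover would have a rival behind him: seller $i$ if the mover is $b$, and seller $b$ otherwise. He would sell out and earn $N(h-1)\ge R$. He prefers this to a reset, which earns $R$ and sells $\mu<N$ units. So the next move is not a reset either, and the same rival keeps the top price at least $h-1$.

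Only the pivotal seller resets, so each reset is eventually followed by a move that is not a reset. The first such move leaves the top price at $P$. Another reset must come later. By the previous paragraph, the top price first falls to $\theta$ in steps of $1$. This proves the claim.

When the top price is $g$, the true buyer takes at least $q^*$ units. Since $q^*>r$, the $q^*$-th unit belongs to the last seller and costs $g$. The purchase under $u$ is the same, so the $q^*$-th marginal of $u$ is at least $g$. By \eqref{eq:g}, the number $q^*-r>\mu$ also attains the maximum that defines $R$. This contradicts the choice of $\mu$.

The bounds on the ratio follow from Lemma~\ref{lem:welfare} and the proof of Corollary~\ref{cor:share} with $c=1/s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unequal}]
Take $r\ge2$, $k\ge1$ and $N\ge k+3$. Sellers $1,\dots,r$ hold one unit each, and seller $s=r+1$ holds $N$ units. Put
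\[
x=N(k+1),\qquad y=Nk-1,\qquad z=k(k+1),\qquad Z=Nx+1,
\]
so that $z<y<x<Z$. The valuation $u$ has $r+k$ marginals equal to $x$, then $N-k-1$ equal to $z$, and then one equal to $0$. The true valuation $v^*$ is the same with $y$ in place of $z$. For $0\le j\le r+1$, let $w_j$ be $v^*$ with its first $j$ marginals raised to $Z$, so that $w_0=v^*$.

The common prior gives $u,w_{r+1},w_r,\dots,w_0$ weights proportional to $1,\delta,\delta^2,\dots$. Revenues are integers between $0$ and $nZ$. So for small enough $\delta$, every response maximizes revenue under the likeliest valuation not yet ruled out.

All these valuations predict the same purchase in two situations:
\begin{enumerate}
\item[(A)] $u$ buys $n-1$ units, and the remaining unit has a positive price;
\item[(B)] $u$ buys $r+k$ units, and all the remaining units cost more than $y$.
\end{enumerate}
Under $u$ we have $E(p)=1$ for $0<p\le z$, and $E(p)=N-k$ for $z<p\le x$. Also $R_s=kx=Nz$ and $P_s=x$.

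\medskip\noindent\emph{A cycle in which nothing is learned.}
We first describe responses under $u$. Start with all prices at $z$, and let every small seller move. Each stays at $z$, since a higher price would put his unit in position $n$. Seller $s$ then resets to $x$, since a price below $z$ earns less than $Nz$.

Now let sellers $1$ and $s$ alternate. Seller $1$ matches the price $p$ of seller $s$, which is the highest price at which he sells. Seller $s$ can then earn $(k+1)(p-1)$ by undercutting, or $Nz$ by selling out at $z$, or at most $Nz$ by staying last. He undercuts as long as $p-1>Nk$. When $p-1=Nk$ these options tie, and he chooses $z$, which sells the most. Seller $1$ returns to $z$, and the cycle is complete. Every seller has moved, and every state is of type (A) or (B).

These are also the responses under the prior. For a small seller, the price that is optimal under $u$ is unique. For seller $s$, consider any price vector that is optimal under $u$. By the proof of Lemma~\ref{lem:response}, its sold units share one price, which is an optimal uniform price, and its unsold units cost no less. If that price is $z$, all $N$ units are sold and we are in situation (A). Otherwise the price is at least $Nk>y$, and we are in situation (B). So the other valuations do not affect his choice.

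Repeating the cycle gives a fair sequence in which only $r+k$ units are sold infinitely often. The EWG is therefore at least
\[
\frac{v^*(n)}{v^*(r+k)}=1+\frac{N-k-1}{r+k}\cdot\frac{Nk-1}{N(k+1)} .
\]
With $N=\lfloor cn\rfloor$, $r=n-N$ and $k=\lfloor\sqrt N\rfloor$, this tends to $\frac1{1-c}$ as $n\to\infty$. This proves (a).

\medskip\noindent\emph{Leaving the cycle.}
Repeat the cycle for more than $\ell$ rounds. After the next reset of seller $s$, let both sellers $1$ and $2$ match him after each of his moves. Undercutting now sells $k+2$ units under $u$, and
\[
(k+2)y-Nz=Nk-k-2>0 .
\]
So he keeps undercutting, through states of type (B), until both rivals charge $y+1$. At that point every vector that is optimal under $u$ prices his $k+2$ cheapest units at $y$. Under the other valuations, each further unit sells if it costs $y$, and does not sell if it costs more. He therefore posts the uniform price $y$. The buyer takes $n-2>r+k$ units, which rules out $u$ and no other valuation.

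Let seller $s$ move again. Under $w_{r+1}$ he earns $Z$ by pricing his cheapest unit at $Z$. If that unit costs at most $x$, he earns at most $Nx<Z$. If it costs more than $x$, he sells at most that unit. So he prices it at $Z$. He sells nothing, which rules out only $w_{r+1}$.

Now let sellers $r,r-1,\dots,1$ move in turn. When seller $j$ moves, the likeliest remaining valuation is $w_j$. At the price $Z$ his unit is in position $j$ and sells under $w_j$, so he posts $Z$. He sells nothing, which rules out only $w_j$. After seller $1$ moves, every price is at least $Z$ and the welfare is zero. Continue the sequence fairly. Taking $r=2$, $k=1$ and $N=4$ proves (b).
\end{proof}

\end{document}
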